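\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sadic}{\texorpdfstring{$\mathcal{S}$}{S}-adic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The \Sadic{} representation of minimal Ferenczi subshifts]
{A short proof of the \Sadic{} representation of minimal Ferenczi subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

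\begin{document}

\begin{abstract}
Arbul\'u and Durand characterized the minimal rank one subshifts by an explicit
$\cS$-adic representation, which is primitive and recognizable in the aperiodic
case. We give a short proof of their theorem that starts from the definitions.
One identity between words identifies the subshift, and recognizability is read
on residue classes. We then recover the Toeplitz induced system, the topological
rank, the dimension group and the restrictions on eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Rank one transformations are those that can be built by cutting and stacking a
single column. Since the work of Chacon \cite{Cha69} they have been a steady
source of examples in ergodic theory. Their symbolic models were studied by
S.~Ferenczi \cite{Fer96,Fer97} and, as topological systems, by S.~Gao, A.~Hill
and C.~Ziegler \cite{GH16,GZ19}. F.~Arbul\'u and F.~Durand \cite{AD23} named
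these models \emph{Ferenczi subshifts}.

The main theorem of \cite{AD23} (Theorem~3.7 there) says that the minimal
Ferenczi subshifts are exactly the $\cS$-adic subshifts generated by certain
explicit directive sequences $\btau_\cW$. All morphisms of $\btau_\cW$ after the
first are proper, and the sequence is primitive and recognizable when the
subshift is aperiodic. This provides the Kakutani--Rokhlin partitions used in
the rest of their article.

Their proof, the only one we know of, has three stages. An auxiliary sequence
$\widetilde{\btau}_\cW$ of nonproper morphisms is shown to generate the subshift.
This is transferred to $\btau_\cW$ by following a rotational conjugacy through
all the compositions, which takes two more inductions and a symmetric argument
for the reverse inclusion. Recognizability is then deduced from the theorem of
V.~Berth\'e, W.~Steiner, J.~Thuswaldner and R.~Yassawi on permutative morphisms
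and from their composition lemma \cite[Theorem~3.1, Lemma~3.5]{BSTY19}. The
general theory of recognizability has since been simplified \cite{BPR23,BPRS23},
but this bears only on the last stage.

We prove the same theorem, for the same directive sequence, with no auxiliary
sequence and no quoted result. There are two observations. First, if $w_n$ is
the $n$th generating word, there are words $u_n$ and $v_n$ such that
\[
\tau_{[0,n+1)}(a)=u_n1^av_n \quad\text{and}\quad v_nu_n=w_n .
\]
Both inclusions between the two languages follow at once. Second, every morphism
after the first has the form $a\mapsto LaR$. Modulo the length of $LaR$, the
image of a nonconstant sequence $x$ is constant on every residue class but one,
and on that class it spells $x$. This gives recognizability.

Both observations have antecedents. The shapes $LaR$ and $u_n1^av_n$ appear in
\cite{AD23}, after the theorem is proved, in the study of asymptotic classes.
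What we add is the relation $v_nu_n=w_n$ and its use as the induction hypothesis.
A related description of blocks as rotations of generating words is given in
\cite[Section~3]{GZ19}. Morphisms of the form $a\mapsto LaR$ express the Toeplitz
construction with one hole per period \cite{JK69,CK97}, and locating a point by
its periodic part is the method of S.~Williams \cite{Wil84}. Finally, the unique
decomposition of points into generating words, a form of recognizability, was
proved in \cite{GH16}.

\subsection{Organization}

Section~\ref{s:prelim} fixes the terminology. The whole proof of the theorem is
in Section~\ref{s:main}. In Section~\ref{s:dyn} we use the two observations to
rederive the principal dynamical consequences found in \cite{AD23}. We do not
revisit their results on mixing, automorphisms and realization, nor their Veech
criterion for general $\cS$-adic subshifts. Statements of \cite{AD23} are
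numbered as in the arXiv version of July 2022.

\section{Preliminaries}\label{s:prelim}

\subsection{Subshifts and morphisms}

For a finite alphabet $\cA$, we write $\cA^*$ for the set of words, $|w|$ for the
length of a word $w$, and $S$ for the shift on $\cA^\ZZ$, so that
$(Sx)_i=x_{i+1}$. A \emph{subshift} is a nonempty closed set $X\subseteq\cA^\ZZ$
with $SX=X$. It is \emph{minimal} if all its orbits are dense, and
\emph{aperiodic} if it has no periodic point. An infinite set of words
\emph{generates} the subshift of those sequences each of whose factors occurs in
some word of the set. This subshift is nonempty by compactness.

Our morphisms $\tau:\cA^*\to\cB^*$ send letters to nonempty words. They act on
$\cA^\ZZ$ by concatenation, with $\tau(x_0)$ starting at coordinate $0$. A
morphism is \emph{proper} if the images of the letters have a common first letter
and a common last letter.

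\subsection{\Sadic{} subshifts and recognizability}

Given a \emph{directive sequence} of morphisms
$\btau=(\tau_n:\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$, put
$\tau_{[n,N)}=\tau_n\circ\dots\circ\tau_{N-1}$. Let $X^{(n)}$ be the subshift
generated by the words $\tau_{[n,N)}(a)$, where $N>n$ and $a\in\cA_N$. The
\emph{$\cS$-adic subshift generated by $\btau$} is $X_{\btau}=X^{(0)}$. The
sequence $\btau$ is \emph{primitive} if for each $n$ there is $N>n$ such that
every word $\tau_{[n,N)}(a)$ contains every letter of $\cA_n$.

A \emph{centered $\tau$-representation} of a sequence $y$ in a subshift $X$ is a
pair $(k,x)$ with
\[
y=S^k\tau(x),\quad x\in X,\quad 0\le k<|\tau(x_0)|.
\]
The sequence $\btau$ is \emph{recognizable} if, for each $n\ge0$, every
$y\in\cA_n^\ZZ$ has at most one centered $\tau_n$-representation in $X^{(n+1)}$.

\section{\Sadic{} representation of minimal Ferenczi subshifts}\label{s:main}

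\subsection{Ferenczi subshifts}

Let $q_n\ge1$ and $a_{n,i}\ge0$ be integers, for $n\ge0$ and $0\le i<q_n$. We
call the $a_{n,i}$ the \emph{spacers of stage $n$}. The \emph{generating words}
$\cW=(w_n)_{n\ge0}$ are
\begin{equation}\label{eq:w}
w_0=0,\qquad w_{n+1}=w_n1^{a_{n,0}}w_n1^{a_{n,1}}\cdots w_n1^{a_{n,q_n-1}}w_n ,
\end{equation}
and the subshift $X_\cW$ they generate is a \emph{Ferenczi subshift}. (A stage
with $q_n=0$ would only repeat a word.) For $N\ge n$, the word $w_N$ consists of
copies of $w_n$ separated by blocks $1^a$, where each $a$ is a spacer of stage at
least $n$.

The sequence $\cW$ is \emph{standard} if $q_n\ge2$ for all $n$. The sequence
$(w_{2n})_{n\ge0}$ is always standard and generates $X_\cW$, so every Ferenczi
subshift comes from a standard sequence. The next fact is well known
\cite[Section~2]{GH16}.

\begin{lemma}\label{l:minimal}
The subshift $X_\cW$ is minimal if and only if the spacers are bounded.
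\end{lemma}

\begin{proof}
If the spacers are at most $K$, every factor of length $2|w_n|+K$ of a generating
word contains $w_n$. So every point contains every $w_n$, and its orbit is dense.
If they are unbounded, $X_\cW$ contains the fixed point $1^\infty$. By
compactness it also contains a point with a $0$, since $w_{n+1}$ has a $0$ with
at least $|w_n|-1$ letters on each side.
\end{proof}

\subsection{The directive sequence}

Let $\cW$ be standard, with bounded spacers. Put $\cA_0=\{0,1\}$, and for $n\ge0$
let $\cA_{n+1}$ be the finite set of spacers of stage at least $n$. Thus
$\cA_1\supseteq\cA_2\supseteq\cdots$. We regard the spacers of stage $n$ as a
word over $\cA_{n+1}$ and cut it after its first letter:
\[
a_{n,0}\,a_{n,1}\cdots a_{n,q_n-1}=R_nL_n,\qquad R_n=a_{n,0}.
\]
The directive sequence $\btau_\cW=(\tau_n:\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ of
\cite{AD23} is
\begin{equation}\label{eq:tau}
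\tau_0(a)=01^a,\qquad \tau_{n+1}(a)=L_n\,a\,R_n\quad(n\ge0).
\end{equation}
We abbreviate $\sigma_n=\tau_{[0,n+1)}$.

\begin{lemma}\label{l:key}
For each $n\ge0$ there are words $u_n$ and $v_n$ such that
\[
v_nu_n=w_n\quad\text{and}\quad \sigma_n(a)=u_n1^av_n\ \text{ for all }a\in\cA_{n+1}.
\]
\end{lemma}

\begin{proof}
Take $u_0=0$ and $v_0$ empty. Given $u_n$ and $v_n$, put
\begin{equation}\label{eq:uv}
u_{n+1}=\sigma_n(L_n)\,u_n,\qquad v_{n+1}=v_n\,\sigma_n(R_n).
\end{equation}
Then $\sigma_{n+1}(a)=\sigma_n(L_naR_n)=u_{n+1}1^av_{n+1}$, and
\[
v_{n+1}u_{n+1}=v_n\,\sigma_n(R_nL_n)\,u_n
=(v_nu_n)1^{a_{n,0}}(v_nu_n)\cdots1^{a_{n,q_n-1}}(v_nu_n)=w_{n+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:equal}
The directive sequence $\btau_\cW$ generates $X_\cW$.
\end{proposition}

\begin{proof}
A letter $a\in\cA_{n+1}$ is a spacer of some stage $m\ge n$, and $w_m$ starts and
ends with $w_n$. Hence $w_{m+1}$ contains $w_n1^aw_n=v_n\sigma_n(a)u_n$, and so
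it contains $\sigma_n(a)$. Conversely, $w_n=v_nu_n$ occurs in the image under
$\sigma_n$ of any word of length two, hence in $\sigma_{n+1}(b)$ for any
$b\in\cA_{n+2}$. The words $w_n$ and the words $\sigma_n(a)$ therefore have the
same set of factors.
\end{proof}

\subsection{Primitivity and recognizability}

Suppose in addition that $X_\cW$ is aperiodic. Then each alphabet has at least
two letters. Indeed, if $\cA_{n+1}=\{a\}$, all generating words are prefixes of
$w_n1^aw_n1^a\cdots$, and all points of $X_\cW$ are periodic.

\begin{lemma}\label{l:primitive}
The sequence $\btau_\cW$ is primitive. For $n\ge1$, every point of $X^{(n)}$
contains every letter of $\cA_n$, and so is nonconstant.
\end{lemma}

\begin{proof}
Let $n\ge1$. Applying $\tau_{j+1}$ to a nonempty word keeps its letters and
inserts the spacers of stage $j$. So each word $\tau_{[n,N)}(b)$ contains the
spacers of stages $n-1,\dots,N-2$, and these exhaust $\cA_n$ for $N$ large. Any
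long enough factor of a point of $X^{(n)}$ occurs in a concatenation of the words
$\tau_{[n,N)}(b)$, and hence contains one of them. As for level $0$, some spacer
is nonzero, so for $N$ large $w_N$ contains both $0$ and $1$. By
Lemma~\ref{l:key}, so does each $\sigma_N(b)$.
\end{proof}

\begin{lemma}\label{l:recognizable}
The sequence $\btau_\cW$ is recognizable.
\end{lemma}

\begin{proof}
Let $(k,x)$ be a centered $\tau_n$-representation of $y$ in $X^{(n+1)}$. We
recover it from $y$. If $n=0$, then $-k$ is the last nonpositive position of a
$0$ in $y$, and $x$ lists the numbers of $1$'s between consecutive $0$'s, with
$x_0$ counting those that follow position $-k$.

If $n\ge1$, write $\tau_n(a)=LaR$ and $p=|L|+1+|R|$. The sequence $y$ is constant
on each residue class modulo $p$ other than that of $|L|-k$, where
\[
y_{|L|-k+jp}=x_j,\qquad j\in\ZZ .
\]
By Lemma~\ref{l:primitive}, $x$ is nonconstant. So the class of $|L|-k$ is the
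only one on which $y$ is nonconstant. This determines $k\in[0,p)$, and the
displayed formula then determines $x$.
\end{proof}

We can now collect these statements into the theorem of Arbul\'u and Durand.

\begin{theorem}\label{t:main}
The minimal Ferenczi subshifts are exactly the $\cS$-adic subshifts generated by
the directive sequences $\btau_\cW$ of \eqref{eq:tau}, where $\cW$ is standard
with bounded spacers. For every such $\cW$ we have $X_{\btau_\cW}=X_\cW$, and the
morphisms $\tau_n$, $n\ge1$, are proper and of constant length. If $X_\cW$ is
aperiodic, then $\btau_\cW$ is primitive and recognizable.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:minimal}, the minimal Ferenczi subshifts are the $X_\cW$ with
$\cW$ standard and with bounded spacers, and $X_\cW=X_{\btau_\cW}$ by
Proposition~\ref{p:equal}. The morphism $\tau_{n+1}$ has constant length $q_n+1$,
and it is proper because $L_n$ and $R_n$ are nonempty. The last assertion is
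given by Lemmas~\ref{l:primitive} and~\ref{l:recognizable}.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Aperiodicity is a standing assumption in \cite{AD23}, and it is necessary
for recognizability. Indeed, if $\btau_\cW$ is recognizable, then
$(k,x)\mapsto S^k\tau_n(x)$ maps the centered pairs injectively into $X^{(n)}$.
Hence $|X^{(0)}|\ge|X^{(1)}|\ge3^n|X^{(n+1)}|$ for all $n$, and an infinite
minimal subshift is aperiodic.
\item The position of the cut between $R_n$ and $L_n$ was used only for
properness. Taking $R_n$ empty gives the auxiliary sequence
$\widetilde{\btau}_\cW$ of \cite{AD23}, so the other conclusions hold for it too.
\item Here, as in \cite{AD23}, the initial morphism $\tau_0$ need not be proper.
The composition $\tau_0\circ\tau_1$ always is.
\end{enumerate}
\end{remark}

\begin{example}
For Chacon's words $w_{n+1}=w_nw_n1w_n$ we have $R_n=0$ and $L_n=1$, so
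$\tau_{n+1}(a)=1a0$. Then $\sigma_1(a)=010\,1^a\,0$, with $u_1=010$, $v_1=0$ and
$v_1u_1=0010=w_1$.
\end{example}

\section{Dynamical consequences}\label{s:dyn}

Nothing in this section is needed for Theorem~\ref{t:main}. Throughout, $\cW$ is
standard and $X_\cW$ is minimal and aperiodic. The alphabets $\cA_n$ are
eventually equal to a set $\cA_\cW$, whose cardinality is $d_\cW\ge2$. We put
$Q_{m,n}=\prod_{m\le j<n}(q_j+1)$.

\subsection{Kakutani--Rokhlin partitions}

A \emph{Kakutani--Rokhlin partition} is a finite clopen partition of the form
$\{S^kB(a):a\in\cA,\ 0\le k<h(a)\}$. Its \emph{base} is $\bigcup_aB(a)$ and its
\emph{towers} are the sets $\bigcup_{0\le k<h(a)}S^kB(a)$. A sequence of such
partitions is \emph{nested} if each refines the previous one, the atoms generate
the topology, and the bases decrease to a point. Its \emph{incidence matrix}
$M_n(a,b)$ counts the atoms of tower $b$ at step $n+1$ that lie in the set $B(a)$
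of step $n$. The \emph{topological rank} is the least lower limit of the number
of towers, over all nested sequences.

For $a\in\cA_{n+1}$, put
\[
B_n(a)=\sigma_n(\{x\in X^{(n+1)}:x_0=a\}),\qquad h_n(a)=|\sigma_n(a)|=|w_n|+a .
\]
These sets are nonempty by Lemma~\ref{l:primitive}. The first assertion below is
the construction of \cite[Proposition~2.2]{DL12}, which we check directly.

\begin{lemma}\label{l:towers}
The families $\cT_n=\{S^kB_n(a):a\in\cA_{n+1},\ 0\le k<h_n(a)\}$ form a nested
sequence of Kakutani--Rokhlin partitions of $X_\cW$, and $M_n(a,b)$ is the number
of occurrences of $a$ in $\tau_{n+1}(b)$. In every point of $B_n(a)$, the word
$w_n1^aw_n$ occurs at position $-|v_n|$.
\end{lemma}

\begin{proof}
The union of $\cT_n$ is a nonempty closed invariant subset of $X_\cW$, so it is
$X_\cW$. A centered $\sigma_{n+1}$-representation of $y$ amounts to a centered
$\sigma_n$-representation $(k,x)$ of $y$ together with a centered
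$\tau_{n+1}$-representation of $x$. By Lemma~\ref{l:recognizable} and induction,
these representations are unique. So the atoms of $\cT_n$ are disjoint and, being
compact, clopen. The same description shows that $\cT_{n+1}$ refines $\cT_n$, that
the bases decrease, and that $M_n$ is as stated.

By Lemma~\ref{l:key}, the block $\sigma_n(a)$ is preceded by $v_n$ and followed by
$u_n$, which gives the last assertion. Hence two points of one atom, or of the
base, agree on $[-|v_n|,|u_n|)$. Both lengths tend to infinity by \eqref{eq:uv}.
\end{proof}

\subsection{The Toeplitz induced system}

A sequence is \emph{Toeplitz} if every position lies in a residue class on which
the sequence is constant. A \emph{Toeplitz subshift} is the orbit closure of such
a sequence.

\begin{proposition}[{\cite[Sections~4.1 and~4.3]{AD23}}]
The system induced by $X_\cW$ on $\{y:y_0=0\}$ is conjugate to $X^{(1)}$. It is a
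uniquely ergodic Toeplitz subshift, measurably isomorphic to the odometer
$\varprojlim\ZZ/Q_{0,n}\ZZ$. In particular it has discrete spectrum, and $X_\cW$
is uniquely ergodic.
\end{proposition}

\begin{proof}
The set $\{y:y_0=0\}$ is the base of $\cT_0$, and $\tau_0$ is the conjugacy. So
$X^{(1)}$ is minimal, and therefore each $y\in X^{(1)}$ is a shift of a point of
$\tau_{[1,n+1)}(X^{(n+1)})$. The morphism $\tau_{[1,n+1)}$ is again of the form
$a\mapsto LaR$, with length $Q_{0,n}$. As in Lemma~\ref{l:recognizable}, $y$ is
nonconstant on exactly one class $c_n(y)$ modulo $Q_{0,n}$, and this class
determines the coordinates of $y$ outside it.

The map $c_n$ is locally constant, since two coordinates witness nonconstancy.
Moreover $c_{n+1}(y)\subseteq c_n(y)$ and $c_n(Sy)=c_n(y)-1$. Thus
$\pi(y)=(-c_n(y))_n$ is a factor map onto the odometer. If $\pi(y)$ is not in the
orbit of $0$, then $\bigcap_nc_n(y)$ is empty, so $y$ is Toeplitz and is alone in
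its fiber. That orbit has Haar measure zero, and every invariant probability
measure projects to Haar measure. So there is only one such measure, and $\pi$ is
an isomorphism for it. Finally, an invariant measure of $X_\cW$ is determined by
its restriction to the base of $\cT_0$, which is invariant under the induced map.
\end{proof}

\subsection{Dimension group and topological rank}

The \emph{dimension group} $K^0(X,S)$ of an aperiodic minimal subshift is
$C(X,\ZZ)$ modulo the functions $f\circ S-f$, with $f\in C(X,\ZZ)$. It is ordered
by the nonnegative functions, and its unit is the class of $1$. We use one
classical theorem \cite{HPS92} (see also \cite[Theorem~5.3.6]{DP22}): for any
nested sequence with $r_n$ towers at step $n$, $K^0(X,S)$ is the direct limit of
the coordinatewise ordered groups $\ZZ^{r_n}$ under the maps $y\mapsto yM_n$,
with the height vectors as units.

Write $\cA=\cA_\cW$, fix $m$ with $\cA_{m+1}=\cA$, and let
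$\one=(1,\dots,1)\in\ZZ^\cA$. For $n\ge m$, let $f_n(a)$ be the number of spacers
of stage $n$ equal to $a$, and put $\nu=\sum_{n\ge m}f_n/Q_{m,n+1}\in\RR^\cA$. The
series converges because $f_n(a)\le q_n$.

\begin{proposition}[{\cite[Corollary~4.9, Proposition~4.10]{AD23}}]
The topological rank of $X_\cW$ is $d_\cW$, and $K^0(X_\cW,S)$ is isomorphic to
$(G,G^+,h_m)$, where
\[
G=\ZZ^\cA+\bigcup_{n\ge m}Q_{m,n}^{-1}\ZZ\one\subseteq\QQ^\cA,\qquad
G^+=\{y\in G:y\cdot\nu>0\}\cup\{0\}.
\]
\end{proposition}

\begin{proof}
For $n\ge m$ we have $yM_n=y+(y\cdot f_n)\one$, and in particular
$\one M_n=(q_n+1)\one$. So $P_n=M_m\cdots M_{n-1}$ satisfies
$\one P_n=Q_{m,n}\one$ and
\[
yP_n=y+(y\cdot g_n)\one,\qquad\text{where}\quad
g_n=Q_{m,n}\sum_{j=m}^{n-1}\frac{f_j}{Q_{m,j+1}}\in\ZZ^\cA .
\]
Its inverse is $y\mapsto y-(y\cdot g_n)Q_{m,n}^{-1}\one$. Hence
$\ZZ^\cA P_n^{-1}=\ZZ^\cA+Q_{m,n}^{-1}\ZZ\one$, and the direct limit is $G$, with
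unit $h_m$.

We have $yP_n/Q_{m,n}\to(y\cdot\nu)\one$. So if $y\cdot\nu>0$, then $yP_n$ is
eventually positive. Conversely, let $y\in G$ be nonzero with $yP_n$ eventually
nonnegative. By primitivity $yP_N\ge\one$ for some $N$. Then
$yP_n\ge Q_{N,n}\one$ for $n\ge N$, and $y\cdot\nu\ge1/Q_{m,N}>0$.

The topological rank is at most $d_\cW$ by Lemma~\ref{l:towers}. The group $G$
has $d_\cW$ rationally independent elements. For any nested sequence and all
large $n$, they lift to independent elements of $\ZZ^{r_n}$. So $r_n\ge d_\cW$.
\end{proof}

By \cite{GPS95}, this ordered group with unit is a complete invariant of strong
orbit equivalence. Its quotient by the infinitesimals, here
$\{y\in G:y\cdot\nu=0\}$, is a complete invariant of orbit equivalence.

\subsection{Continuous and measurable eigenvalues}

Let $\mu$ be the invariant probability measure of $X_\cW$, and let $\cT_n(a)$ be
the tower over $B_n(a)$. A number $\lambda$ is a \emph{continuous} (resp.\
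\emph{measurable}) \emph{eigenvalue} if $f\circ S=\lambda f$ for some nonzero
continuous $f$ (resp.\ nonzero $f\in L^2(\mu)$). By minimality (resp.\
ergodicity) we may take $|f|=1$. In place of general eigenvalue criteria we
compare the two copies of $w_n$ in $w_n1^aw_n$, as in Chacon's proof of weak
mixing \cite{Cha69}.

\begin{proposition}[{\cite{GZ19}, \cite[Proposition~4.14, Corollary~5.4]{AD23}}]
\leavevmode
\begin{enumerate}
\item A number $\lambda$ is a continuous eigenvalue of $X_\cW$ if and only if
there is $n$ such that $\lambda^{|w_n|+a}=1$ for all $a\in\cA_{n+1}$.
\item Let $\cB\subseteq\cA_\cW$ have at least two letters and satisfy
$\limsup_n\min_{a\in\cB}\mu(\cT_n(a))>0$. Then every measurable eigenvalue is a
root of unity. If $\cB=\cA_\cW$, every measurable eigenvalue is continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Under the condition in (1), the function equal to $\lambda^k$ on each atom
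$S^kB_n(a)$ is a continuous eigenfunction.

Now let $f$ be an eigenfunction for $\lambda$ with $|f|=1$, and let $g$ be any
function of the coordinates in $[-r,r]$. For $a\in\cA_\cW$ and $|w_n|>2r$, put
\[
h=h_n(a),\qquad E=\bigcup_{r\le k<|w_n|-r}S^{k-|v_n|}B_n(a).
\]
By the last assertion of Lemma~\ref{l:towers}, $g\circ S^h=g$ on $E$. Hence
\[
|\lambda^h-1|=|f\circ S^h-f|\le|f-g|\circ S^h+|f-g|\quad\text{on }E
\]
(almost everywhere in the measurable case). If $f$ is continuous, we take $g$
uniformly close to $f$ and get $\lambda^{h_n(a)}\to1$. In this case put
$\cB=\cA_\cW$. If $f$ is measurable, we integrate over $E$ and get
\[
|\lambda^{h_n(a)}-1|\,\frac{|w_n|-2r}{|w_n|+a}\,\mu(\cT_n(a))\le2\|f-g\|_1 .
\]
The right side can be made arbitrarily small, so
$|\lambda^{h_n(a)}-1|\,\mu(\cT_n(a))\to0$.

In both cases there is a subsequence along which $\lambda^{|w_n|+a}\to1$ for all
$a\in\cB$. Two distinct letters $a,b\in\cB$ give $\lambda^{a-b}=1$. So $\lambda$
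is a root of unity, and the convergent sequences are eventually equal to $1$.
When $\cB=\cA_\cW$, this is the condition in (1).
\end{proof}

\begin{thebibliography}{BPRS23}

\bibitem[AD23]{AD23}
F.~Arbul\'u and F.~Durand, \emph{Dynamical properties of minimal Ferenczi
subshifts}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 3923--3970;
arXiv:2207.14097.

\bibitem[BPR23]{BPR23}
M.-P.~B\'eal, D.~Perrin and A.~Restivo, \emph{Recognizability of morphisms},
Ergodic Theory Dynam. Systems \textbf{43} (2023), 3578--3602.

\bibitem[BPRS23]{BPRS23}
M.-P.~B\'eal, D.~Perrin, A.~Restivo and W.~Steiner, \emph{Recognizability in
$S$-adic shifts}, arXiv:2302.06258.

\bibitem[BSTY19]{BSTY19}
V.~Berth\'e, W.~Steiner, J.~M.~Thuswaldner and R.~Yassawi, \emph{Recognizability
for sequences of morphisms}, Ergodic Theory Dynam. Systems \textbf{39} (2019),
2896--2931.

\bibitem[CK97]{CK97}
J.~Cassaigne and J.~Karhum\"aki, \emph{Toeplitz words, generalized periodicity
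and periodically iterated morphisms}, European J. Combin. \textbf{18} (1997),
497--510.

\bibitem[Cha69]{Cha69}
R.~V.~Chacon, \emph{Weakly mixing transformations which are not strongly mixing},
Proc. Amer. Math. Soc. \textbf{22} (1969), 559--562.

\bibitem[DL12]{DL12}
F.~Durand and J.~Leroy, \emph{$S$-adic conjecture and Bratteli diagrams},
C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 979--983.

\bibitem[DP22]{DP22}
F.~Durand and D.~Perrin, \emph{Dimension Groups and Dynamical Systems},
Cambridge University Press, 2022.

\bibitem[Fer96]{Fer96}
S.~Ferenczi, \emph{Rank and symbolic complexity}, Ergodic Theory Dynam. Systems
\textbf{16} (1996), 663--682.

\bibitem[Fer97]{Fer97}
S.~Ferenczi, \emph{Systems of finite rank}, Colloq. Math. \textbf{73} (1997),
35--65.

\bibitem[GH16]{GH16}
S.~Gao and A.~Hill, \emph{Topological isomorphism for rank-1 systems},
J. Anal. Math. \textbf{128} (2016), 1--49.

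\bibitem[GZ19]{GZ19}
S.~Gao and C.~Ziegler, \emph{Topological mixing properties of rank-one
subshifts}, Trans. London Math. Soc. \textbf{6} (2019), 1--21.

\bibitem[GPS95]{GPS95}
T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Topological orbit equivalence and
$C^*$-crossed products}, J. Reine Angew. Math. \textbf{469} (1995), 51--111.

\bibitem[HPS92]{HPS92}
R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau, \emph{Ordered Bratteli diagrams,
dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992),
827--864.

\bibitem[JK69]{JK69}
K.~Jacobs and M.~Keane, \emph{$0$-$1$-sequences of Toeplitz type},
Z. Wahrsch. Verw. Gebiete \textbf{13} (1969), 123--131.

\bibitem[Wil84]{Wil84}
S.~Williams, \emph{Toeplitz minimal flows which are not uniquely ergodic},
Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 95--107.

\end{thebibliography}

\end{document}
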